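\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\mX}{\mathcal{X}}
\newcommand{\ol}{\overline}
\newcommand{\e}{\varepsilon}
\newcommand{\dm}{{\det}^{1/m}}

\title{\Large\bf A short proof of the comparison principle for equations
of Monge-Amp\`ere type associated to vector fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the comparison principle of Bardi and Mannucci for
semicontinuous viscosity sub- and supersolutions of Monge-Amp\`ere type
equations with respect to vector fields of Carnot type. It consists of one
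lemma on doubling the variables, applied twice: on an arc of a trajectory it
bounds the horizontal gradient of the subsolution, and near a maximum point it
gives the comparison. The only results quoted are the Theorem on Sums and
Minkowski's determinant inequality. The vector fields need only be $C^{1,1}$.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $\mX=\{X_1,\dots,X_m\}$, $m\le n$, be $C^{1,1}$ vector fields in $\R^n$,
and write
\[
D_\mX u:=(X_1u,\dots,X_mu),\qquad
(D^2_\mX u)_{ij}:=\tfrac12\,(X_iX_ju+X_jX_iu)
\]
for the horizontal gradient and Hessian of a function $u$. This note is about
the equation
\begin{equation}\label{MA}
-\det D^2_\mX u+H(x,u,D_\mX u)=0\quad\text{in }\Omega,
\end{equation}
on a bounded open set $\Omega\subset\R^n$. The fields are of \emph{Carnot
type} if they have the form
\begin{equation}\label{Carnot}
X_j=\frac{\partial}{\partial x_j}
+\sum_{i=m+1}^n\tau_{ij}(x)\frac{\partial}{\partial x_i},
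\qquad j=1,\dots,m,
\end{equation}
as the generators of a homogeneous Carnot group do \cite{BLU}. In such a group
the choice $H=k(x)(1+|D_\mX u|^2)^{(m+2)/2}$, $k\ge0$, prescribes the
horizontal Gauss curvature of the graph of $u$ \cite{DGN}.

For the coordinate fields of $\R^n$, the comparison of viscosity sub- and
supersolutions of \eqref{MA} is due to Ishii and Lions \cite{IL}. Guti\'errez
and Montanari \cite{GM} compared smooth functions in the Heisenberg group. The
general result is the following theorem of Bardi and Mannucci
\cite[Theorem 1.1]{BM}, who stated it for $C^2$ fields. The viscosity notions
are recalled in Section \ref{sec:def}.

\begin{theorem}\label{main}
Let $X_1,\dots,X_m$ be $C^{1,1}$ and of Carnot type. Let
$H:\ol\Omega\times\R\times\R^m\to[0,+\infty[$ be continuous and nondecreasing
in its second variable, and suppose that each $R>0$ admits a constant $L_R$
with
\begin{equation}\label{Lip}
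|H^{1/m}(x,r,q+q_1)-H^{1/m}(x,r,q)|\le L_R|q_1|
\end{equation}
whenever $x\in\ol\Omega$, $|r|\le R$, $|q|\le R$, $|q_1|\le1$. If
$u\in USC(\ol\Omega)$ is a bounded $\mX$-convex subsolution of \eqref{MA} and
$v\in LSC(\ol\Omega)$ is a bounded supersolution, then
\begin{equation}\label{cp}
\sup_\Omega(u-v)\le\max_{\partial\Omega}(u-v)^+ .
\end{equation}
\end{theorem}

The case of Carnot groups and $H>0$ was announced in \cite{BM2}. A direct proof
was given in \cite{BM4} for Carnot groups, uniformly $\mX$-convex $u$, and $H$
strictly increasing in $r$. The only proof of the full statement that we know
is the one in \cite{BM}. Ours simplifies it at two points.

\smallskip
1. Doubling the variables produces horizontal Hessians $A_k$ for $u$ and $B_k$
for $v$ with $B_k\ge A_k-o(1)I$. These matrices may be unbounded, so the error
need not be small after taking determinants. In \cite{BM} this is overcome by
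representing $\log\det$ as a minimum of affine functions, proving a structure
condition and a comparison theorem for a logarithmic equation, constructing
uniformly $\mX$-convex strict subsolutions, and transferring their strictness
to the logarithmic equation. We skip these intermediate results by absorbing
the error \emph{before} taking determinants. After adding to $u$ a small smooth
function with horizontal Hessian $E>0$, Minkowski's inequality gives
\[
\dm B_k\ \ge\ \dm A_k+\dm\big(E-o(1)I\big).
\]
The equation disposes of the two terms containing $A_k$ and $B_k$, and the
continuity of the determinant is needed only at the fixed matrix $E$.

\smallskip
2. Since $H$ has arbitrary growth in $q$, one needs an interior bound on
$D_\mX u$. For general fields, \cite{BM} quotes it from Bardi and Dragoni
\cite{BD}. Here it follows in a few lines from the same doubling lemma that
gives the comparison, by taking for $v$ a concave parabola defined only on an
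arc of a trajectory of $X_j$.

\smallskip
The ingredients have earlier sources. Perturbing $u$ by a convex function whose
Hessian determinant dominates its gradient, and combining this with Minkowski's
inequality, is the method of \cite{IL,BM}; we use a power where \cite{BM} has
an exponential. Lemma \ref{doubling} is a version of the maximum principle for
vector fields of Beatrous, Bieske, and Manfredi \cite{BBM}, and its matrix
estimate also appears in \cite{BM}. The statement of Proposition \ref{gradient}
is due to \cite{BD} for $C^2$ fields. Restricting a viscosity inequality to a
submanifold by penalization is a known technique, see Harvey and Lawson
\cite{HL}. What we add is the way these ideas are combined in points 1 and 2.

Section \ref{sec:2} contains the definitions, the doubling lemma, and the
gradient bound. In Section \ref{sec:3} we prove Theorem \ref{main}, and then
observe that \eqref{Carnot} can be replaced by the existence of a strictly
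$\mX$-convex function.

\section{Doubling of variables and $\mX$-convex functions}\label{sec:2}

In this section the fields are $C^{1,1}$ and \eqref{Carnot} is not assumed.

\subsection{Definitions}\label{sec:def}

Let $\sigma(x)$ be the $n\times m$ matrix whose column $\sigma^j$ lists the
coefficients of $X_j$. For $\phi$ of class $C^2$,
\begin{equation}\label{coord}
D_\mX\phi=\sigma^TD\phi,\qquad
D^2_\mX\phi=\sigma^TD^2\phi\,\sigma+Q(x,D\phi),
\end{equation}
where $Q_{ij}(x,p)=\frac12(D\sigma^j\sigma^i+D\sigma^i\sigma^j)(x)\cdot p$.
Locally in $\Omega$ we have
\begin{equation}\label{sQ}
|\sigma(x)-\sigma(y)|\le C|x-y|,\qquad |Q(x,p)-Q(y,p)|\le C|x-y|\,|p| .
\end{equation}

Let $w$ be a real function on a set $S\subseteq\ol\Omega$ and let
$x\in S\cap\Omega$. We denote by $J^+w(x)$ the set of pairs
$(D_\mX\phi(x),D^2_\mX\phi(x))$, where $\phi$ is $C^2$ near $x$ and $w-\phi$
has a local maximum at $x$ relative to $S$. The set $J^-w(x)$ is defined in the
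same way with local minima.

\begin{definition}
A function $u\in USC(\ol\Omega)$ is an \emph{$\mX$-convex subsolution} of
\eqref{MA} if
\[
A\ge0\quad\text{and}\quad\det A\ge H(x,u(x),q)
\qquad\text{for all }x\in\Omega,\ (q,A)\in J^+u(x).
\]
It is \emph{$\mX$-convex} if the first of these inequalities holds. A function
$v\in LSC(\ol\Omega)$ is a \emph{supersolution} if
\[
\det B\le H(y,v(y),q)
\qquad\text{for all }y\in\Omega,\ (q,B)\in J^-v(y)\text{ with }B>0 .
\]
\end{definition}

These are the definitions of \cite{BM}; the notion of convexity goes back to
\cite{LMS}. For bounded functions it makes no difference whether the test
functions and the extrema are local or global, as one sees with a cutoff.

\subsection{The doubling lemma}

We use the Theorem on Sums in the following form. It is \cite[Theorem 3.2]{CIL}
for the penalization $\frac k2|x-y|^2$, with the parameter $\e$ there equal to
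$1/k$. That theorem is stated on arbitrary locally compact sets, so $S_1$ and
$S_2$ may have empty interior.

\begin{theorem}[\cite{CIL}]\label{sums}
Let $S_1,S_2\subset\R^n$ be compact, $u\in USC(S_1)$, $v\in LSC(S_2)$, and
$k>0$. Suppose that $(\hat x,\hat y)$ maximizes $u(x)-v(y)-\frac k2|x-y|^2$ on
$S_1\times S_2$, and set $p=k(\hat x-\hat y)$. Then there are symmetric
matrices $P,P'$ with
\begin{equation}\label{PP}
P\xi\cdot\xi-P'\xi'\cdot\xi'\le3k|\xi-\xi'|^2
\qquad\forall\,\xi,\xi'\in\R^n,
\end{equation}
such that $(\hat x,u(\hat x),p,P)$ is a limit of quadruples
$(x,u(x),D\phi(x),D^2\phi(x))$, where $\phi\in C^2$ and $u-\phi$ has a local
maximum at $x$ relative to $S_1$. The same holds for $(\hat y,v(\hat y),p,P')$,
with $v$, $S_2$, and local minima.
\end{theorem}

\begin{lemma}\label{doubling}
Let $K\subset\Omega$ be compact and nonempty, and let $u\in USC(\ol\Omega)$ and
$v\in LSC(K)$ be bounded. Then there are a maximum point $z$ of $u-v$ on $K$,
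points $x_k\in\Omega$, $y_k\in K$, and pairs $(q_k,A_k)\in J^+u(x_k)$,
$(q_k',B_k)\in J^-v(y_k)$ such that
\begin{gather}
x_k,\,y_k\to z,\qquad u(x_k)\to u(z),\qquad v(y_k)\to v(z),\label{d1}\\
q_k'-q_k\to0,\qquad B_k\ge A_k-\delta_kI\quad\text{with }\delta_k\to0 .
\label{d2}
\end{gather}
\end{lemma}

\begin{proof}
Let $(x_k,y_k)$ maximize $u(x)-v(y)-\frac k2|x-y|^2$ on $\ol\Omega\times K$.
Then
\[
\max_K(u-v)+\tfrac k2|x_k-y_k|^2\le u(x_k)-v(y_k).
\]
The right hand side is bounded, so along a subsequence $x_k$ and $y_k$ tend to
the same point $z\in K$, and $x_k\in\Omega$. Since $\limsup u(x_k)\le u(z)$ and
$\liminf v(y_k)\ge v(z)$, the same inequality shows that $z$ maximizes $u-v$ on
$K$, that \eqref{d1} holds, and that $k|x_k-y_k|^2\to0$.

Take $p=k(x_k-y_k)$ and $P,P'$ from Theorem \ref{sums}, and put
\begin{align*}
q_k&=\sigma(x_k)^Tp, & A_k&=\sigma(x_k)^TP\sigma(x_k)+Q(x_k,p),\\
q_k'&=\sigma(y_k)^Tp, & B_k&=\sigma(y_k)^TP'\sigma(y_k)+Q(y_k,p).
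\end{align*}
Use \eqref{PP} with $\xi=\sigma(x_k)\zeta$, $\xi'=\sigma(y_k)\zeta$,
$\zeta\in\R^m$, and use \eqref{sQ} near $z$. This gives, with $C'$ independent
of $k$,
\[
|q_k-q_k'|\le C'k|x_k-y_k|^2,\qquad A_k-B_k\le C'k|x_k-y_k|^2\,I,
\]
and hence \eqref{d2}. Finally, by Theorem \ref{sums} and \eqref{coord}, we can
change each of $(x_k,u(x_k),q_k,A_k)$ and $(y_k,v(y_k),q_k',B_k)$ by less than
$1/k$ so that $(q_k,A_k)\in J^+u(x_k)$ and $(q_k',B_k)\in J^-v(y_k)$. This
preserves \eqref{d1} and \eqref{d2}.
\end{proof}

\subsection{The gradient bound}

By a trajectory of $X_j$ we mean a solution $\gamma$ of
$\dot\gamma=\sigma^j(\gamma)$ on an open interval, with values in $\Omega$. For
$\phi\in C^2$ we have $(\phi\circ\gamma)'=(X_j\phi)\circ\gamma$ and
$(\phi\circ\gamma)''=(X_jX_j\phi)\circ\gamma$.

\begin{proposition}\label{gradient}
Let $u\in USC(\ol\Omega)$ be bounded and $\mX$-convex. Then
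\begin{itemize}
\item[(i)] $u\circ\gamma$ is convex for every trajectory $\gamma$ of each
$X_j$;
\item[(ii)] for every compact $K\subset\Omega$ there is $R$ such that
$|q|\le R$ for all $x\in K$ and $(q,A)\in J^+u(x)$.
\end{itemize}
\end{proposition}

\begin{proof}
(i) Set $f=u\circ\gamma$. Convexity is a local property and a nonconstant
trajectory is locally injective. So it is enough to show that $f$ lies below
its chord $\ell$ on any interval $[a,b]$ where $\gamma$ is injective. Suppose
it does not, and let
\[
h(t)=\ell(t)+\eta(t-a)(b-t).
\]
For small $\eta>0$ the function $f-h$ is positive somewhere in $[a,b]$, and it
vanishes at $a$ and $b$. Apply Lemma \ref{doubling} on the arc
$\gamma([a,b])$, with $v(\gamma(t)):=h(t)$. The maximum point $z$ is not an
endpoint of the arc, so $y_k=\gamma(t_k)$ with $a<t_k<b$ for large $k$. If
$\phi$ is the test function that gives $B_k$, then $h-\phi\circ\gamma$ has a
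local minimum at $t_k$. Therefore
\[
(B_k)_{jj}=(\phi\circ\gamma)''(t_k)\le h''(t_k)=-2\eta .
\]
But $A_k\ge0$, so $(B_k)_{jj}\ge-\delta_k\to0$, a contradiction.

(ii) There is $T>0$ such that all trajectories with $\gamma(0)\in K$ are
defined for $|t|\le T$. Let $(q,A)\in J^+u(x)$, $x\in K$, be given by $\phi$,
and let $\gamma$ be the trajectory of $X_j$ with $\gamma(0)=x$. For
$f=u\circ\gamma$, the difference $f-\phi\circ\gamma$ has a local maximum at
$0$, so $f'_+(0)\le q_j\le f'_-(0)$. As $f$ is convex, these three numbers are
equal and
\[
\frac{f(0)-f(-T)}T\le q_j\le\frac{f(T)-f(0)}T .
\]
Thus $|q_j|\le2\sup|u|/T$ for each $j$.
\end{proof}

\section{The Comparison Principle}\label{sec:3}

\subsection{Construction of the perturbation}

The next lemma is the only place where \eqref{Carnot} is used.

\begin{lemma}\label{psi}
For vector fields of Carnot type and any $L\ge0$ there is
$\psi\in C^2(\ol\Omega)$ such that, in $\Omega$,
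\begin{equation}\label{strict}
D^2_\mX\psi>0,\qquad \dm D^2_\mX\psi>L\,|D_\mX\psi| .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{Carnot}, on functions of $x'=(x_1,\dots,x_m)$ alone, $D_\mX$ and
$D^2_\mX$ are the ordinary gradient and Hessian in $\R^m$. Choose $a\in\R^m$ so
that $\rho:=|x'-a|$ is positive on $\ol\Omega$, and let $\psi=\rho^N/N$,
$N\ge2$. Then $|D_\mX\psi|=\rho^{N-1}$, and the eigenvalues of $D^2_\mX\psi$
are $(N-1)\rho^{N-2}$, once, and $\rho^{N-2}$, $m-1$ times. So \eqref{strict}
holds as soon as $(N-1)^{1/m}>L\max_{\ol\Omega}\rho$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{sec:proof}

Minkowski's determinant inequality \cite[Section 7.8]{HJ} says that $\dm$ is
superadditive on positive semidefinite $m\times m$ matrices. In particular,
\begin{equation}\label{Mink}
A\ge0,\quad E\ge0,\quad B\ge A+E
\quad\Longrightarrow\quad \dm B\ge\dm A+\dm E .
\end{equation}

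Suppose that \eqref{cp} fails, and fix $c$ with
\[
\max_{\partial\Omega}(u-v)^+<c<M:=\max_{\ol\Omega}(u-v).
\]
The set $\{u-v\ge c\}$ is a compact subset of $\Omega$. Let $K\subset\Omega$ be
a compact set containing it in its interior. Take $R>\sup|u|$ as in Proposition
\ref{gradient}(ii), then $\psi$ as in Lemma \ref{psi} with $L=L_R$, and then
$\e>0$ so small that
\[
\e\max_K|D_\mX\psi|\le1,\qquad 2\e\max_K|\psi|\le M-c .
\]

Apply Lemma \ref{doubling} to $u+\e\psi$ and $v|_K$. The maximum point $z$
satisfies
\[
(u-v)(z)\ge M-2\e\max_K|\psi|\ge c>0 .
\]
Hence $u(z)>v(z)$, and $z$ is interior to $K$, as are $x_k$ and $y_k$ for large
$k$. Subtracting $\e\psi$ from the upper test functions, we obtain pairs
$(q_k,A_k)\in J^+u(x_k)$ and $(q_k',B_k)\in J^-v(y_k)$ such that \eqref{d1}
holds and
\[
q_k'-q_k\to\e D_\mX\psi(z),\qquad B_k\ge A_k+E_k,
\]
where
\[
E_k:=\e D^2_\mX\psi(x_k)-\delta_kI\to\e D^2_\mX\psi(z)>0 .
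\]
Since $|q_k|\le R$, we may assume that $q_k\to q$.

For large $k$ we have $A_k\ge0$ and $E_k>0$. Thus $B_k>0$, and the
supersolution inequality applies at $y_k$. Together with \eqref{Mink} and the
subsolution inequality at $x_k$, it gives
\begin{align*}
H^{1/m}(y_k,v(y_k),q_k')\ \ge\ \dm B_k\ &\ge\ \dm A_k+\dm E_k\\
&\ge\ H^{1/m}(x_k,u(x_k),q_k)+\dm E_k .
\end{align*}
Let $k\to\infty$, and use $v(z)<u(z)$, the monotonicity of $H$, and
\eqref{Lip}:
\begin{align*}
\e\,\dm D^2_\mX\psi(z)
&\le H^{1/m}\big(z,u(z),q+\e D_\mX\psi(z)\big)-H^{1/m}\big(z,u(z),q\big)\\
&\le\e L_R\,|D_\mX\psi(z)| .
\end{align*}
This contradicts \eqref{strict}. \qed

\subsection{Other vector fields}

The proof above needs \eqref{strict} only on $K$. It therefore gives the
following extension.

\begin{theorem}\label{general}
In Theorem \ref{main}, condition \eqref{Carnot} can be replaced by the
existence of $\Phi\in C^2(\ol\Omega)$ with $D^2_\mX\Phi>0$ in $\Omega$.
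\end{theorem}

\begin{proof}
Given a compact $K\subset\Omega$ and $L>0$, multiply $\Phi$ by a constant so
that $D^2_\mX\Phi\ge I$ on $K$. For $\psi=e^{\mu\Phi}$, $\mu>0$, and
$\xi=D_\mX\Phi$ we have on $K$
\[
D_\mX\psi=\mu\psi\,\xi,\qquad
D^2_\mX\psi\ge\mu\psi\,(I+\mu\,\xi\otimes\xi).
\]
So \eqref{strict} holds on $K$ if $1+\mu|\xi|^2>(L|\xi|)^m$ there. This is
clear where $L|\xi|<1$. On the rest of $K$ it holds for large $\mu$, because
$\xi$ is bounded and $|\xi|\ge1/L$. Now use this $\psi$ in Section
\ref{sec:proof}.
\end{proof}

\begin{remark}
The choice $\Phi=|x|^2/2$ corresponds to the condition
$\sigma^T\sigma+Q(x,x)\ge\eta I$, $\eta>0$, which is the alternative to
\eqref{Carnot} allowed in \cite[Theorem 3.2]{BM}. If $H$ does not depend on
$r$, adding a constant to $u$ shows that the positive part in \eqref{cp} can be
dropped.
\end{remark}

\end{document}
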